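# Sharp asymptotics at the point defects of Landau–de Gennes minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizers $Q_\varepsilon$ of the three-dimensional Landau–de Gennes energy whose harmonic map limit $Q_*$ has point defects. We prove an expansion of $Q_\varepsilon$ that is valid at all scales between the defect core and the domain. We expand the minimal energy up to $o(\varepsilon^2)$, and deduce that $Q_*$ has the largest number of defects among all minimizing harmonic maps with the given boundary values. For an open dense set of boundary data we obtain the optimal rate $|Q_\varepsilon-Q_*|\le C\varepsilon^2/(\varepsilon+d)^2$, where $d$ is the distance to the defects.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain, and let $a,b,c>0$. For fields $Q$ of symmetric traceless $3\times3$ matrices put
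$$E_\varepsilon(Q;D)=\int_D e_\varepsilon(Q),\qquad e_\varepsilon(Q)=\tfrac12|\nabla Q|^2+\varepsilon^{-2}f(Q),$$
$$f(Q)=-\tfrac{a^2}2\operatorname{tr}Q^2-\tfrac{b^2}3\operatorname{tr}Q^3+\tfrac{c^2}4(\operatorname{tr}Q^2)^2+\text{const},\qquad \min f=0 .$$
The zero set of $f$ is $\mathcal N=P(\mathbb S^2)$, where
$$P(n)=s\,(n\otimes n-\tfrac13I),\qquad s=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.$$
Fix $g\in C^\infty(\partial\Omega,\mathbb S^2)$. Let $Q_\varepsilon$ minimize $E_\varepsilon(\cdot\,;\Omega)$ with boundary values $P(g)$, and let $m_\varepsilon$ be the minimum.

The limit problem is to minimize $E_0(n)=s^2\int_\Omega|\nabla n|^2$ over
$$\mathcal A_g=\{n\in H^1(\Omega,\mathbb S^2):P(n)=P(g)\text{ on }\partial\Omega\}.$$
By [BZ], every $\mathcal N$-valued $H^1$ map on $\Omega$ has the form $P(n)$ with $n\in H^1$. Let $m_0$ be the minimum and $\mathcal M_g$ the set of minimizers, with $n$ and $-n$ identified. Each $n\in\mathcal M_g$ has a finite singular set $S(n)\subset\Omega$, and we put $N(n)=\#S(n)$. We write
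$$r=|x|,\qquad \omega=x/|x|,\qquad \Phi=P(\omega),\qquad \Theta=8\pi s^2 .$$

### Previous results

- Majumdar–Zarnescu [MZ] and Nguyen–Zarnescu [NZ] proved that subsequences of $Q_\varepsilon$ converge to some $Q_*=P(n_*)$ with $n_*\in\mathcal M_g$, smoothly away from $S(n_*)$. In [NZ] the rate $\varepsilon^2$ is obtained when $n_*$ has no defects and the linearized operator is invertible.
- Geng–Zarnescu [GZ], following Millot–Pisante [MP], studied a defect $x_0$. Along a subsequence, and for suitable $x_\varepsilon\to x_0$, the maps $Q_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$ converge to an entire local minimizer which is asymptotic to the tangent map of $Q_*$. Moreover $Q_\varepsilon(x_\varepsilon+x)-Q_*(x_0+x)\to0$ uniformly for $\varepsilon\ll|x|\le r_0$. Their main theorem gives no rates.
- Fu–Wang–Wang [FWW] proved convergence in every $L^p$ with $p<\infty$, without a rate. They also proved an $L^{3,\infty}$ gradient bound and $\int_\Omega\varepsilon^{-2}f(Q_\varepsilon)\le C\varepsilon$.
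- Di Fratta–Robbins–Slastikov–Zarnescu [DRSZ] found the $\varepsilon^2$ correction to the energy in two dimensions, without defects.

To my knowledge, these are the best results available on the questions considered here.

### New results

Set
$$\alpha=\tfrac{\sqrt{17}-1}2>\tfrac32,\quad \beta=\tfrac{\sqrt{17}+1}2>\tfrac52,\quad \lambda_1=2a^2+\tfrac13b^2s,\quad\lambda_2=b^2s,\quad\kappa=6/\lambda_1 .$$

**Theorem 1 (expansion at all scales).** Let $Q_\varepsilon\to Q_*=P(n_*)$ in $H^1$ along a sequence $\varepsilon\to0$, and let $x_0\in S(n_*)$. There are $r_0>0$, points $z_\varepsilon\to x_0$ and rotations $R_\varepsilon\to R_0$ such that, for every $k\ge0$, all small $\varepsilon$ in the sequence, and $\varepsilon\le r\le r_0$,
$$r^k\Big|\nabla^k\Big[Q_\varepsilon(z_\varepsilon+x)-\Big(1-\frac{\kappa\varepsilon^2}{r^2}\Big)P(R_\varepsilon\omega)\Big]\Big|\le C_k\Big(r^\alpha+\Big(\frac\varepsilon r\Big)^\beta\Big).$$

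Letting $\varepsilon\to0$ gives $Q_*(x_0+x)=P(R_0\omega)+O(r^\alpha)$. It also shows that every limit of $Q_\varepsilon(z_\varepsilon+\varepsilon\,\cdot)$ equals $(1-\kappa r^{-2})P(R_0\omega)+O(r^{-\beta})$. Thus Theorem 1 contains the main theorem of [GZ] and makes it quantitative.

For the second result define
$$w(n)=\frac{3s^2}{\lambda_1}|\nabla n|^4+\frac{2s^2}{\lambda_2}|G(n)|^2,\qquad G(n)=\sum_k\partial_kn\otimes\partial_kn-\tfrac12|\nabla n|^2(I-n\otimes n).$$
For $n\in\mathcal M_g$ let
$$W(n)=\lim_{\rho\to0}\Big(\int_{\{\operatorname{dist}(\cdot,S(n))>\rho\}}w(n)-\frac{\kappa\Theta N(n)}\rho\Big).$$

**Theorem 2 (energy expansion and selection).** There is $\gamma=\gamma(a,b,c)>0$ with the following property. For all $\Omega$ and $g$, the maxima
$$N_*=\max_{\mathcal M_g}N,\qquad W_*=\max\{W(n):n\in\mathcal M_g,\ N(n)=N_*\}$$
are attained, and
$$m_\varepsilon=m_0-\gamma N_*\varepsilon-W_*\varepsilon^2+o(\varepsilon^2),\qquad \int_\Omega\varepsilon^{-2}f(Q_\varepsilon)=\tfrac12\gamma N_*\varepsilon+o(\varepsilon).$$
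Every limit $P(n_*)$ of minimizers satisfies $N(n_*)=N_*$ and $W(n_*)=W_*$. Every blow-up limit $U$ from Theorem 1 satisfies $2\int_{\mathbb R^3}f(U)=\gamma$.

There are smooth data on the ball that admit minimizing harmonic maps with different numbers of singularities [HL, MS]. By Theorem 2, some minimizing harmonic maps are therefore not limits of Landau–de Gennes minimizers.

A *Jacobi field* along $n\in\mathcal M_g$ is a smooth $\psi:\overline\Omega\setminus S(n)\to\mathbb R^3$ with
$$\psi\cdot n=0,\qquad \Delta\psi+|\nabla n|^2\psi+2(\nabla n:\nabla\psi)n=0 .$$
It is *admissible* if near each $x_j\in S(n)$ there are $\xi_j,q_j\in\mathbb R^3$ with
$$\psi=\xi_j\cdot\nabla n+q_j\times n+O(|x-x_j|).$$
Thus defects are allowed to move and to rotate. We call $n$ *nondegenerate* if $0$ is the only admissible Jacobi field vanishing on $\partial\Omega$.

**Theorem 3 (optimal rate).** Let $Q_\varepsilon\to Q_*=P(n_*)$ in $H^1$ along a sequence, and put $d=\min\{1,\operatorname{dist}(\cdot,S(n_*))\}$.

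**(a)** There are $r_1,C>0$ such that, for small $\varepsilon$,
$$|Q_\varepsilon-Q_*|\le Cd^{-2}\Big(\varepsilon^2+\sup_{\{d\ge r_1\}}|Q_\varepsilon-Q_*|\Big)\quad\text{in }\Omega .$$

**(b)** If $n_*$ is nondegenerate, then
$$|Q_\varepsilon-Q_*|\le \frac{C\varepsilon^2}{(\varepsilon+d)^2}\quad\text{in }\Omega. \tag{1}$$
The reverse inequality, with another constant, holds where $K\varepsilon\le\operatorname{dist}(\cdot,S(n_*))\le1/K$, for some $K$. Moreover $|z_\varepsilon-x_0|=o(\varepsilon)$ in Theorem 1.

**(c)** For $g$ in an open dense subset of $C^\infty(\partial\Omega,\mathbb S^2)$, the set $\mathcal M_g$ consists of one nondegenerate map. For such $g$, (1) holds for all $\varepsilon\in(0,1)$ and all minimizers.

In case (b), if defects are present, integration gives the exact order of $\|Q_\varepsilon-Q_*\|_{L^p}$. It is $\varepsilon^2$ for $p<3/2$, $\varepsilon^2|\log\varepsilon|^{2/3}$ for $p=3/2$, and $\varepsilon^{3/p}$ for $p>3/2$.

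We do not prove that the defect core is unique or axially symmetric. Axial symmetry was recently proved for a norm-constrained model in a ball [DSZ], and is listed there as open for the full energy.

The iteration in Section 3 follows the approach to integrable tangent maps in [Si, GW], combined with two conservation laws. The splitting into core energy and renormalized energy is modelled on [BBH]. The use of unique continuation for generic uniqueness goes back to [AL].

## 2. Preliminaries

We allow $\varepsilon=0$. A local minimizer of $E_0$ is a map $Q=P(n)$ with $n$ a locally minimizing harmonic map, and terms containing $f$ are then omitted. We use the following known facts.

**(F1)** [MZ], [NZ, Theorem 1]. The $Q_\varepsilon$ are uniformly bounded. Every sequence $\varepsilon\to0$ has a subsequence along which $Q_\varepsilon\to P(n_*)$ with $n_*\in\mathcal M_g$. The convergence holds in $H^1(\Omega)$, in $C^1_{loc}(\overline\Omega\setminus S(n_*))$ and in $C^\infty_{loc}(\Omega\setminus S(n_*))$. The same holds for $P(n_i)$ if $n_i\in\mathcal M_{g_i}$ and $g_i\to g$ smoothly [SU, HL].

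**(F2)** [Ca], [FWW, §2], the interior estimates of [NZ], and [SU] for $\varepsilon_i=0$. Let $0\le\varepsilon_i\to0$. Let $Q_i$ be local minimizers of $E_{\varepsilon_i}$ with locally bounded energies and sup norms. Then a subsequence converges in $H^1_{loc}$ to a local minimizer of $E_0$, and the energy densities converge in $L^1_{loc}$. The convergence is locally smooth away from the singular set of the limit.

**(F3)** [SU, BCL]. Minimizing harmonic maps into $\mathbb S^2$ have isolated singularities, and are smooth near the boundary for smooth data. The nonconstant $0$-homogeneous ones are the maps $\pm R\omega$ with $R\in SO(3)$. In particular $\rho^{-1}E_0(n;B_\rho(x_0))\to\Theta$ as $\rho\to0$ at each singular point $x_0$. The map $\omega$ is the unique minimizer in $B_1$ for its boundary values.

**(F4)** Local minimizers satisfy the monotonicity formula [MZ]
$$\frac d{d\rho}\frac{E_\varepsilon(Q;B_\rho)}\rho=\frac1\rho\int_{\partial B_\rho}|\partial_rQ|^2+\frac2{\rho^2}\int_{B_\rho}\varepsilon^{-2}f(Q).$$
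The energy is invariant under rotations of the target and translations of the domain. Hence $[Q,\partial_kQ]$ and $e_\varepsilon\delta_{jk}-\partial_jQ:\partial_kQ$ are divergence free. So the *torque* and the *force* through every sphere on which $Q$ is smooth vanish:
$$\int_{\partial B_\rho}[Q,\partial_rQ]=0,\qquad\int_{\partial B_\rho}\big(e_\varepsilon(Q)\,\omega_j-\partial_rQ:\partial_jQ\big)=0. \tag{2}$$

### The equation near $\mathcal N$

A matrix $Q$ near $\mathcal N$ can be written as $Q=P(n)+\nu$. Here the *director* $n$ is its leading unit eigenvector, and $\nu$ lies in the normal space $\mathcal V_n=\{\nu:\nu n\parallel n\}$. We have $|\nu|=\operatorname{dist}(Q,\mathcal N)$. Let $\pi_n$ be the orthogonal projection onto $\mathcal V_n$.

The gradient $\nabla f(Q)$ is a polynomial in $Q$, so $\nabla f$ maps $\mathcal V_n$ to itself. Let $\mathsf H_n=D^2f(P(n))|_{\mathcal V_n}$. Using $2c^2s^2=b^2s+3a^2$, one finds that $\mathsf H_n$ equals $\lambda_1$ on $\mathbb RP(n)$ and $\lambda_2$ on $\{\nu n=0\}$. A direct computation gives
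$$\mathsf A(n):=\pi_n\Delta P(n)=2sG(n)-3|\nabla n|^2P(n),\qquad w(n)=\tfrac12\mathsf A(n):\mathsf H_n^{-1}\mathsf A(n).$$
In particular,
$$\mathsf H_\omega^{-1}\mathsf A(\omega)=-\kappa r^{-2}\Phi,\qquad \int_{\partial B_r}w(\omega)=\kappa\Theta r^{-2}.$$
Differentiating $\partial_kP(n):\nu=0$ shows that every field near $\mathcal N$ satisfies
$$e_\varepsilon(Q)=s^2|\nabla n|^2-\mathsf A(n):\nu+\varepsilon^{-2}\big(\tfrac12\mathsf H_n\nu:\nu+O(|\nu|^3)\big)+\tfrac12|\nabla\nu|^2. \tag{3}$$

Put $\tau(n)=\Delta n+|\nabla n|^2n$. The normal and tangential parts of the Euler–Lagrange equation $\varepsilon^2\Delta Q=\nabla f(Q)$ are
$$\nu=\varepsilon^2\mathsf K(Q)\Delta Q,\qquad s\,\tau(n)=-(I-n\otimes n)(\Delta\nu)\,n. \tag{4}$$
Here $\mathsf K(Q)=\big(\int_0^1D^2f(P(n)+t\nu)|_{\mathcal V_n}dt\big)^{-1}\pi_n$ is smooth in $Q$, and $\mathsf K(P(n))=\mathsf H_n^{-1}\pi_n$.

Write $|u|_k=\sum_{j\le k}r^j|\nabla^ju|$. The notation $u=\mathcal O(\eta)$ means that $|u|_k\le C_k\eta$ for every $k$. If a solution is near $\mathcal N$ and $Q=\mathcal O(1)$, then (3) and (4) give, for $r\ge\varepsilon$,
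$$\nu=\mathcal O(\varepsilon^2/r^2),\qquad r^2\tau(n)=\mathcal O(\varepsilon^2/r^2), \tag{5}$$
$$\nu=\varepsilon^2\mathsf H_n^{-1}\mathsf A(n)+\mathcal O(\varepsilon^4/r^4),\qquad e_\varepsilon(Q)=s^2|\nabla n|^2-\varepsilon^2w(n)+O(\varepsilon^4/r^6). \tag{6}$$

### Linear tools

We use the coordinates $(t,\omega)$ with $t=\log r$. A prime denotes $d/dt$, and $\|\cdot\|$ is the $L^2(\mathbb S^2)$ norm at fixed $t$.

Let $n,\tilde n=\mathcal O(1)$ be unit fields with $\tau(\tilde n)=0$. Then $u=n-\tilde n$ solves
$$\Delta u+|\nabla n|^2u+\big((\nabla n+\nabla\tilde n):\nabla u\big)\tilde n=\tau(n). \tag{7}$$
Interior elliptic estimates give:

**(I)** If $\|u\|\le\eta$ and $r^2\tau(n)=\mathcal O(\eta)$ on $[t-1,t+1]$, then $u=\mathcal O(\eta)$ at $t$.

For a vector $p$ put $p^\top=p-(p\cdot\omega)\omega$. The linearization of $r^2\tau$ at $\omega$, acting on tangent fields $v=v^\top$, is
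$$\mathcal Lv=v''+v'-(\Delta_H-2)v .$$
Here $\Delta_H$ is the Hodge Laplacian on vector fields on $\mathbb S^2$. Its eigenvalues are $l(l+1)$ for $l\ge1$, and the first eigenspace consists of the fields $q\times\omega+p^\top$. We decompose orthogonally
$$v=q(t)\times\omega+p(t)^\top+\hat v,\qquad y(t)=\|\hat v(t)\| .$$
Then $\int_{\mathbb S^2}\omega\times v=\frac{8\pi}3q$ and $\int_{\mathbb S^2}v=\frac{8\pi}3p$. Since $\Delta_H-2\ge4$ on the modes $l\ge2$, the Cauchy–Schwarz inequality gives
$$y''+y'-4y\ge-\|\mathcal Lv\|\quad\text{wherever }y>0. \tag{8}$$
The operator on the left obeys the maximum principle, and it sends $r^\mu$ to $(\mu-\alpha)(\mu+\beta)r^\mu$.

## 3. Proof of Theorem 1

The next lemma uses the conservation laws to obtain first-order equations for the modes $p$ and $q$.

**Lemma 4.** Let $Q$ be a local minimizer of $E_\varepsilon$ in a neighbourhood of $\overline{B_r}$. Suppose that on $\partial B_r$ it is near $\mathcal N$, with $Q=\mathcal O(1)$ and $n-\omega=\mathcal O(\eta)$, where $\varepsilon^2/r^2\le\eta\le2$. Let $v=n^\top$. Then on $\partial B_r$
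$$\nu=-\kappa\varepsilon^2r^{-2}P(n)+\mathcal O(\eta^2),\qquad r^2\tau(n)=\mathcal O(\eta^2),$$
$$\|\mathcal Lv\|+|q'|+|p'+p|\le C\eta^2 .$$

*Proof.* The formula for $\nu$ follows from (6), and it holds equally with $\Phi$ in place of $P(n)$. Hence $r^2\Delta\nu$ is a multiple of $\varepsilon^2r^{-2}\Phi$, up to $\mathcal O(\eta^2)$. Since $(I-n\otimes n)\Phi n=\mathcal O(\eta)$, (4) gives $r^2\tau(n)=\mathcal O(\eta^2)$. As $n=\omega+v+\mathcal O(\eta^2)$, this bounds $\mathcal Lv$.

Next,
$$Q=(1-\kappa\varepsilon^2r^{-2})\Phi+s(v\otimes\omega+\omega\otimes v)+\mathcal O(\eta^2).$$
Together with (6), this gives
$$r[Q,\partial_rQ]=s^2(\omega\otimes v'-v'\otimes\omega)+O(\eta^2),\qquad r^2\partial_rQ:\partial_jQ=2s^2v_j'+O(\eta^2),$$
$$r^2e_\varepsilon(Q)=2s^2\big(1-\kappa\varepsilon^2r^{-2}+\operatorname{div}_{\mathbb S^2}v\big)+O(\eta^2).$$
Insert these into (2), and use $\int\omega_j=0$ and $\int\omega_j\operatorname{div}_{\mathbb S^2}v=-\int v_j$. We obtain $\int\omega\times v'=O(\eta^2)$ and $\int(v'+v)=O(\eta^2)$. ∎

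A *defect sequence* is a uniformly bounded sequence of local minimizers $Q_i$ of $E_{\varepsilon_i}$ in a ball, with $0\le\varepsilon_i\to0$, that converges as in (F2) to a map whose only singularity is the centre $x_0$.

**Proposition 5.** For every defect sequence there are $K,r_0>0$, points $z_i\to x_0$ and rotations $R_i$ such that, for large $i$, the director of $Q_i$ (with a suitable sign) satisfies
$$n_i(z_i+x)=R_i\omega+\mathcal O\big(r^\alpha+(\varepsilon_i/r)^\beta\big)\qquad\text{for }K\varepsilon_i<r\le r_0 .$$
In this region $Q_i(z_i+\cdot)=\mathcal O(1)$. All constants are independent of $i$.

*Proof.* We call $\{K\varepsilon_i<r\le r_0\}$ the neck. We shall increase $K\ge1$ and decrease $r_0\le1$ finitely many times.

*Step 1: closeness to a hedgehog at each scale.* On any small fixed sphere about $x_0$, the director of $Q_i$ has degree $\pm1$ for large $i$, so it has no continuous extension to the ball. Hence there are $z_i\to x_0$ such that $\operatorname{dist}(Q_i(z_i),\mathcal N)\ge c_0>0$ if $\varepsilon_i>0$, and $z_i$ is singular if $\varepsilon_i=0$.

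Take any subsequence, and any $\rho_i\to0$ with $\varepsilon_i/\rho_i\to0$. By (F2)–(F4), a further subsequence of $Q_i(z_i+\rho_i\,\cdot)$ converges to an entire local minimizer $V$ of $E_0$ whose energy in $B_\rho$ is at most $\Theta\rho$ for all $\rho$. By the choice of $z_i$ and (F2), $V$ is singular at $0$, so its density there is $\Theta$. By monotonicity $V$ is homogeneous. Thus $V=P(R\omega)$, and the convergence is smooth away from $0$.

Move $z_i$ to the origin and drop the index $i$. Arguing by contradiction, we obtain two conclusions for large $i$. First, $Q$ is near $\mathcal N$ and $Q=\mathcal O(1)$ on the neck. Second, if the sign of $n$ is chosen so that its degree is $1$, then
$$\delta(t)=\min_{R\in SO(3)}\ \sup_{[t-1,t+1]\times\mathbb S^2}|n-R\omega|$$
is as small as we wish on the neck, once $K$ is large and $r_0$ is small.

If $\varepsilon=0$, we run Steps 2 and 3 with an arbitrarily small positive number in place of $\varepsilon$, and let it tend to $0$ at the end. All inequalities used remain valid, and the centre moves only by $O(\varepsilon)$. So assume $\varepsilon>0$, and put
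$$\eta_\sigma=r^\sigma+(\varepsilon/r)^\sigma=2\varepsilon^{\sigma/2}\cosh\sigma(t-t_m),\qquad t_m=\log\sqrt\varepsilon .$$

*Step 2: a small power.* Let $L$ be large, let $t$ be at distance at least $L+2$ from the ends of the neck, and put
$$D=\sup_{[t-L-1,\,t+L+1]}(\delta+\varepsilon^2/r^2).$$
We may assume $LD\le1$. Optimal rotations on overlapping intervals differ by at most $CD$. So, after a rotation, $|n-\omega|\le CLD$ on $[t-L-1,t+L+1]$. By (5) and (I), Lemma 4 applies on $[t-L,t+L]$ with $\eta=LD$.

Integrate the equations for $q$ and $p$, the latter starting from $t-L$, and apply the maximum principle to (8). On $[t-2,t+2]$ this gives
$$|q-q(t)|+|p|+y\le C(Le^{-L}D+L^2D^2).$$
The same bound therefore holds there for $\|n-R\omega\|$, where $R=\exp(q(t)\times)$. By (I),
$$\delta(t)\le C(Le^{-L}+L^2D)D+C\varepsilon^2/r^2 .$$
Choose first $L$, and then $K$ and $r_0$, so that
$$\delta(t)\le\tfrac14\sup_{[t-L-1,\,t+L+1]}\delta+C\varepsilon^2/r^2 .$$

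Take $\sigma=3\cdot2^{-j}$ with $e^{\sigma(L+1)}\le2$. Near the ends of the neck $\eta_\sigma$ is bounded below. Hence
$$\sup\delta/\eta_\sigma\le\tfrac12\sup\delta/\eta_\sigma+C,$$
that is, $\delta\le C\eta_\sigma$. Summing the differences of the optimal rotations from $t_m$ to $t$, and using (I), we find one rotation $R$ with $n=R\omega+\mathcal O(\eta_\sigma)$ on the whole neck.

*Step 3: doubling the exponent.* Suppose that, after a rotation, $n=\omega+\mathcal O(\eta_\sigma)$ with $\sigma=3\cdot2^{-j}\le3/2$. By Lemma 4,
$$r^2\tau(n)=\mathcal O(\eta_{2\sigma}),\qquad\|\mathcal Lv\|+|q'|+|p'+p|\le C\eta_{2\sigma}.$$
Integration gives
$$q=q_0+O(\eta_{2\sigma}),\qquad p=p_0/r+O(\eta_{2\sigma}),$$
with $q_0=q(t_m)$. If $2\sigma>1$, we integrate $(rp)'$ from $t_m$ and take $p_0=\sqrt\varepsilon\,p(t_m)$. If $2\sigma<1$, we integrate from the inner end and take $p_0=0$. The case $2\sigma=1$ does not occur. It follows that $|q_0|+|p_0|/r\le C\eta_\sigma$ on the neck. At the inner end this says $|p_0|\le C\varepsilon$.

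Put $\eta'=\eta_{2\sigma}$ if $2\sigma\le3/2$, and $\eta'=r^\alpha+(\varepsilon/r)^\beta$ if $2\sigma=3$. Then (8) gives $y\le C\eta'$. In the first case use the barrier $C\eta_{2\sigma}$, noting that $2\sigma<\alpha$. In the second case use $C_1\eta'-C_2\eta_3$ with $C_1\gg C_2\gg1$, noting that $3>\beta$.

Increase $K$ so that $|p_0|\le r/10$ on the neck. The harmonic map
$$\tilde n=\exp(q_0\times)\frac{x+p_0}{|x+p_0|}=\omega+q_0\times\omega+\frac{p_0^\top}r+O(\eta_{2\sigma})$$
satisfies $\|n-\tilde n\|\le C\eta'$. By (I), $n-\tilde n=\mathcal O(\eta')$. After moving the centre by $-p_0$ and rotating, we have $n=\omega+\mathcal O(\eta')$. Finitely many repetitions finish the proof. ∎

Applied to a constant sequence, Proposition 5 shows that every $n\in\mathcal M_g$ satisfies
$$n(x_j+x)=\pm R_j\omega+\mathcal O(r^\alpha)\qquad\text{near each }x_j\in S(n). \tag{9}$$
Hence $|w(n)-w(\omega)|\le Cr^{\alpha-4}$ there. This is integrable, so $W(n)$ is well defined.

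*Proof of Theorem 1.* On the neck, combine Proposition 5 with the formula for $\nu$ in Lemma 4, taking $\eta=\eta_{3/2}$. For $\varepsilon\le r\le K\varepsilon$, use the standard interior bounds $|\nabla^kQ_\varepsilon|\le C_k\varepsilon^{-k}$. Finally, every limit point $R_0$ of $R_\varepsilon$ satisfies $Q_*(x_0+x)=P(R_0\omega)+O(r^\alpha)$. This determines $R_0\in SO(3)$, so $R_\varepsilon$ converges. ∎

## 4. Proof of Theorem 2

Let $n$ be a unit field and $u=n-\omega$. Since $2\omega\cdot u=-|u|^2$, integration by parts on the sphere gives
$$\int_{\partial B_r}s^2|\nabla n|^2=\Theta+s^2\int_{\partial B_r}\Big(|\nabla u|^2-\frac{2|u|^2}{r^2}\Big)=\Theta+O\Big(\sup_{\partial B_r}|u|_1^2\Big). \tag{10}$$

### The core energy

A *core* is a bounded entire local minimizer $U$ of $E_1$ with $U=(1-\kappa r^{-2})\Phi+\mathcal O(r^{-\beta})$ for $r\ge1$. By Theorem 1, every blow-up limit is a rotated core. In particular cores exist: take $\Omega=B_1$ and $g=\omega$.

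By (6) and (10), a core satisfies $\int_{\partial B_r}e_1(U)=\Theta-\kappa\Theta r^{-2}+O(r^{-4})$. So there is a number $\gamma(U)$ with
$$E_1(U;B_\rho)=\Theta\rho-\gamma(U)+\kappa\Theta/\rho+O(\rho^{-3}). \tag{11}$$
Multiplying the monotonicity formula by $\rho^2$ and letting $\rho\to\infty$ gives $\gamma(U)=2\int f(U)$. This is positive, because $U\notin\mathcal N$ for large $r$.

Let $U$ and $U'$ be cores. Join $U'$ in $B_\rho$ to $U$ outside $B_{2\rho}$ by linear interpolation. On the annulus the resulting field is $\Phi+\mathcal O(\rho^{-2})$, so its energy there is $\Theta\rho+O(\rho^{-1})$. Minimality of $U$ gives $\gamma(U)\ge\gamma(U')$. By symmetry, $\gamma(U)=\gamma$ is the same for all cores.

### Gluing

From now on let
$$\rho=\varepsilon^{3/5},\qquad h=1-\kappa\varepsilon^2/r^2,\qquad \Gamma=\Theta\rho-\gamma\varepsilon+\kappa\Theta\varepsilon^2/\rho .$$
Fix a core $U$. By (11), $E_\varepsilon(U(\cdot/\varepsilon);B_\rho)=\Gamma+O(\varepsilon^{11/5})$.

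Call a field on $B_{2\rho}\setminus B_\rho$ *$R$-standard* if it has the form
$$Q=hP(n)+X,\qquad |n|=1,\qquad |n-R\omega|_1\le C\varepsilon^{9/10},\qquad|X|_1\le C\varepsilon^{8/5}.$$
On this annulus $r^\alpha+(\varepsilon/r)^\beta\le C\varepsilon^{9/10}$ and $\varepsilon^2/r^2\le\varepsilon^{4/5}$. By Lemma 4 with $\eta=\varepsilon^{4/5}$, the field $Q_\varepsilon(z_\varepsilon+\cdot)$ is $R_\varepsilon$-standard, and $RU(\cdot/\varepsilon)R^T$ is $R$-standard.

For a standard field, $X$ changes $r^2e_\varepsilon$ by $O(\varepsilon^{8/5})$. Also $f(hP(n))=\frac13\lambda_1s^2(1-h)^2+O(|1-h|^3)$. With (10) we obtain
$$\int_{\partial B_r}e_\varepsilon(Q)=\Theta-\kappa\Theta\varepsilon^2/r^2+O(\varepsilon^{8/5}).$$
Thus *all standard fields have the same energy on the annulus, up to $O(\varepsilon^{11/5})$.*

Given two $R$-standard fields, there is a third which equals the first near $\partial B_\rho$ and the second near $\partial B_{2\rho}$. To construct it, interpolate $X$ and $n$ with a cutoff and normalize $n$.

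### Lower bound

Let $Q_\varepsilon\to P(n_*)$ along a sequence, and put $N=N(n_*)$. Let $z_j$ be the centres from Theorem 1, and let $\Omega_\rho=\Omega\setminus\bigcup_jB_\rho(z_j)$.

Glue $Q_\varepsilon$ in $B_\rho(z_j)$ to the rescaled and rotated core outside $B_{2\rho}(z_j)$. Minimality of the core gives
$$E_\varepsilon(Q_\varepsilon;B_\rho(z_j))\ge\Gamma-C\varepsilon^{11/5}. \tag{12}$$

On the necks we use (6), whose error term integrates to $O(\varepsilon^4/\rho^3)=O(\varepsilon^{11/5})$. On the rest of $\Omega_\rho$ we have $\nu\to0$ uniformly. Completing the square in (3) gives $e_\varepsilon\ge s^2|\nabla n_\varepsilon|^2-(1+o(1))\varepsilon^2w(n_\varepsilon)$ there, and $w(n_\varepsilon)$ is bounded by (F1). Hence
$$E_\varepsilon(Q_\varepsilon;\Omega_\rho)\ge E_0(n_\varepsilon;\Omega_\rho)-\varepsilon^2\int_{\Omega_\rho}w(n_\varepsilon)+o(\varepsilon^2). \tag{13}$$

On each annulus $B_{2\rho}(z_j)\setminus B_\rho(z_j)$, interpolate from $n_\varepsilon$ to its hedgehog, and fill $B_\rho(z_j)$ with that hedgehog. This gives a competitor for $m_0$. By (10),
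$$E_0(n_\varepsilon;\Omega_\rho)\ge m_0-N\Theta\rho-C\varepsilon^{12/5}. \tag{14}$$

For fixed $r_1\le r_0$, Proposition 5 gives, in coordinates centred at $z_j$,
$$\int_{\rho<r<r_1}|w(n_\varepsilon)-w(\omega)|\le C\big(r_1^{\alpha-1}+\varepsilon^\beta\rho^{-\beta-1}\big)=Cr_1^{\alpha-1}+o(1).$$
Outside these balls we have $C^1$ convergence. Letting $\varepsilon\to0$ and then $r_1\to0$, we find
$$\int_{\Omega_\rho}w(n_\varepsilon)=N\kappa\Theta/\rho+W(n_*)+o(1).$$
Combining this with (12)–(14) yields
$$m_\varepsilon\ge m_0-\gamma N(n_*)\varepsilon-W(n_*)\varepsilon^2+o(\varepsilon^2). \tag{15}$$

### Upper bound

Let $n\in\mathcal M_g$ be arbitrary, put $N=N(n)$, and now centre the balls at the points of $S(n)$. Take $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near $S(n)$. On $\Omega_\rho$ set
$$Q=P(n)+\varepsilon^2\chi\,\mathsf H_n^{-1}\mathsf A(n).$$
By (3), (9) and (10),
$$E_\varepsilon(Q;\Omega_\rho)=m_0-N\Theta\rho-\varepsilon^2\Big(\frac{N\kappa\Theta}\rho+W(n)-\int_\Omega(1-\chi)^2w(n)\Big)+o(\varepsilon^2).$$
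By (9), $Q$ is standard on each annulus. Gluing in rotated cores adds $N\Gamma+O(\varepsilon^{11/5})$ to the energy. Letting $\varepsilon\to0$ and then $\chi\uparrow1$, we get
$$m_\varepsilon\le m_0-\gamma N(n)\varepsilon-W(n)\varepsilon^2+o(\varepsilon^2). \tag{16}$$

### Conclusion

Since $\gamma>0$, (15) and (16) show that $N(n)\le N(n_*)$ for all $n\in\mathcal M_g$, and that $W(n)\le W(n_*)$ whenever $N(n)=N(n_*)$. So both maxima are attained at $n_*$. Every sequence has a convergent subsequence, so the expansion of $m_\varepsilon$ holds as $\varepsilon\to0$.

Finally put $F_\varepsilon=\int_\Omega\varepsilon^{-2}f(Q_\varepsilon)$. For fixed $\lambda>0$, testing $E_{\lambda\varepsilon}$ with $Q_\varepsilon$ gives
$$(\lambda^{-2}-1)F_\varepsilon\ge m_{\lambda\varepsilon}-m_\varepsilon=\gamma N_*(1-\lambda)\varepsilon+O(\varepsilon^2).$$
Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $\lambda\to1$ from both sides. This gives $F_\varepsilon/\varepsilon\to\gamma N_*/2$. ∎

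## 5. Proof of Theorem 3(a) and (b)

**Lemma 6.** There is an absolute constant $C$ such that every tangent field $u$ on $\{\ell\le r\le r_0\}$ satisfies
$$\sup r^2\|u\|\le C\Big(\sup r^2\|\mathcal Lu\|+\ell^2\|\hat u\|\big|_{r=\ell}+r_0^2(\|u\|+\|u'\|)\big|_{r=r_0}\Big).$$

*Proof.* For $\hat u$, apply (8) with a multiple of $r^{-2}$ as barrier. This is possible because $-\beta<-2<\alpha$. Each of $k=p,q$ satisfies $|(rk')'|\le Cr\|\mathcal Lu\|$. Integrate this twice, inwards from $r_0$. ∎

**Proposition 7.** Let $Q_i$ and $\tilde Q_i=P(\tilde n_i)$ be defect sequences with the same limit, with parameters $\varepsilon_i$ and $0$ respectively. Let $z_i$ and $\tilde z_i$ be their centres from Proposition 5. For every small $r_0$ the following holds. Suppose $0<M_i\to0$, $\varepsilon_i^2\le M_i$, and $|Q_i-\tilde Q_i|\le M_i$ on $\{r_0/3\le|x-\tilde z_i|\le3r_0\}$. Then, for large $i$,
$$|z_i-\tilde z_i|^2\le CM_i,\qquad|Q_i-\tilde Q_i|\le CM_i\,|x-\tilde z_i|^{-2}\quad\text{in }B_{r_0}(\tilde z_i).$$

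*Proof.* Drop the index $i$. Translate and rotate so that $\tilde z=0$ and $\tilde n=\omega+\mathcal O(r^\alpha)$. The centre and rotation of $Q$ then satisfy $z\to0$ and $R\to I$. For a large number $K$ put
$$\ell=K(\sqrt M+|z|),\qquad M'=M+|z|^2,\qquad u=(n-\tilde n)^\top,\qquad\Lambda=\sup_{\ell\le r\le r_0}r^2\|u\| .$$
Until $K$ and $r_0$ are fixed, constants do not depend on them.

By Proposition 5, for large $i$ both $n$ and $\tilde n$ equal $\omega+\mathcal O(\theta)$ on $\ell/3\le r\le3r_0$, where $\theta=K^{-1}+r_0^\alpha$. Moreover,
$$u=-z^\top/r+O(K^{-2})\qquad\text{for }\ell/3\le r\le\ell .$$
Since $\ell^2K^{-2}\le2M'$, this implies
$$\ell^2\|\hat u\|\big|_{r=\ell}\le CM',\qquad|z|\,\ell\le C(\Lambda+M'). \tag{17}$$
Consequently $r^2\|u\|\le C(\Lambda+M')$ on all of $[\ell/3,3r_0]$. By (5) and (I),
$$|n-\tilde n|_2\le C(\Lambda+M')r^{-2}\ \text{ on }[\ell,r_0],\qquad r_0^2|u|_1\le CM\ \text{ at }r=r_0 .$$

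The expression $(r^2\tau(n))^\top-\mathcal L(n^\top)$ is a smooth function of the 2-jet of $n^\top$ that vanishes to second order at $0$. Subtracting the same expression for $\tilde n$ and using (5), we get
$$r^2\|\mathcal Lu\|\le C\theta(\Lambda+M')+C\varepsilon^2 .$$
Lemma 6 now gives $\Lambda\le C\theta\Lambda+CM'$. So $\Lambda\le CM'$ if $\theta$ is small.

By (17), $K|z|^2\le C(M+|z|^2)$. Fixing $K$ large gives $|z|^2\le CM$, and hence $\Lambda+\ell^2\le CM$. Together with (5), this proves the estimate for $r\ge\ell$. For $r\le\ell$ it follows from boundedness. ∎

Theorem 3(a) follows by taking $\tilde Q_i=Q_*$ near each defect, with $r_1=r_0/4$.

Call a Jacobi field along $n$ *balanced* if the linearized torque and force,
$$\int_{\partial B_r}(\psi\times\partial_rn+n\times\partial_r\psi),\qquad\int_{\partial B_r}\big((\nabla n:\nabla\psi)\omega_j-\partial_r\psi\cdot\partial_jn-\partial_rn\cdot\partial_j\psi\big),$$
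vanish on small spheres around each singular point. By the Jacobi equation, these integrals do not depend on $r$.

The local fields $\xi\cdot\nabla n$ and $q\times n$ are balanced, as one sees by differentiating (2) along translations and rotations. A Jacobi field of size $O(r)$ is balanced, as one sees by letting $r\to0$. Hence admissible fields are balanced. The next lemma is a converse.

**Lemma 8.** A balanced Jacobi field with $|\psi|\le C|x-x_j|^{-2}$ near each singular point $x_j$ is admissible.

*Proof.* Normalize so that $x_j=0$ and $n=\omega+\mathcal O(r^\alpha)$. Let $u=\psi^\top$, with components $q,p,y$. We have $\psi\cdot\omega=\psi\cdot(\omega-n)$. Replacing $n$ by $\omega$ in the Jacobi equation and in the two balance conditions therefore gives
$$\|\mathcal Lu\|+|q'|+|p'+p|\le Cr^\alpha\sup_{\partial B_r}|\psi|_2. \tag{18}$$
By interior estimates, a bound $\|u\|\le Cr^\mu$ implies $\psi=\mathcal O(r^\mu)$.

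Initially the right side of (18) is $O(r^{-1/2})$. Hence $q=O(r^{-1/2})$, and $p=\xi/r+O(r^{-1/2})$ for some $\xi$. Using the barrier $Cr^{-1/2}+\delta r^{-\beta}$ in (8) and letting $\delta\to0$, we get $y=O(r^{-1/2})$. So the balanced field $\psi-\xi\cdot\nabla n$ is $\mathcal O(r^{-1/2})$.

For this new field the right side of (18) is $O(r)$. The same argument gives $q=q_0+O(r)$, $p=O(r)$ and $y=O(r)$. Hence $\psi-\xi\cdot\nabla n-q_0\times n=\mathcal O(r)$. ∎

**Proposition 9.** Let $Q_i$ and $\tilde Q_i=P(\tilde n_i)$ minimize $E_{\varepsilon_i}$ and $E_0$ in $\Omega$, with the same boundary values for each $i$, where $0\le\varepsilon_i\to0$. Suppose both converge as in (F1) to $P(n_*)$, with $n_*$ nondegenerate. Then, for small $r_0$ and large $i$,
$$M_i:=\sup_{\{d\ge r_0/4\}}|Q_i-\tilde Q_i|\le C\varepsilon_i^2 .$$

*Proof.* We first show that on each set $\{d\ge r_1\}$, up to $\partial\Omega$,
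$$|\nu_i|\le C\varepsilon_i^2,\qquad\tau(n_i)=\operatorname{div}F_i^1+F_i^0\quad\text{with }|F^0_i|+|F^1_i|\le C\varepsilon_i^2. \tag{19}$$
This is trivial if $\varepsilon_i=0$. Otherwise, note that $\frac12\operatorname{dist}^2(\cdot,\mathcal N)$ has gradient $\nu$ and Hessian at least $-C|\nu|$. Hence
$$\Delta\tfrac12|\nu|^2\ge c_0\varepsilon^{-2}|\nu|^2-C|\nu||\nabla Q|^2 .$$
We have $\nu=0$ on $\partial\Omega$, and $\nu=O(\varepsilon^2)$ on $\{d=r_1\}$ by (4). Since $\nabla Q$ is bounded, the maximum principle gives the first claim.

Since $[P(n),\nu]=0$,
$$[Q,\partial_kQ]=s^2(n\otimes\partial_kn-\partial_kn\otimes n)+F_k,\qquad F_k=[\nu,\,2\partial_kP(n)+\partial_k\nu].$$
Take the divergence and apply the result to $n$. This gives $s^2\tau(n)=\partial_k(F_kn)-F_k\partial_kn$, which proves (19).

Now suppose that $M_i>0$ and $\varepsilon_i^2/M_i\to0$ along a subsequence. Choose signs so that $n_i,\tilde n_i\to n_*$, and put $\psi_i=(n_i-\tilde n_i)/M_i$. These fields vanish on $\partial\Omega$, and by Proposition 7 they are locally bounded in $\overline\Omega\setminus S(n_*)$. By (7), (19) and $W^{1,4}$ estimates, a subsequence converges locally uniformly there. By (4), the convergence is smooth in the interior.

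The limit $\psi$ is a Jacobi field with $\psi|_{\partial\Omega}=0$ and $|\psi|\le Cd^{-2}$. It is nonzero, by the definition of $M_i$ and (19). On a fixed small sphere about a defect, subtract the identities (2) for $Q_i$ and $\tilde Q_i$ and divide by $M_i$. The terms involving $\nu_i$ contribute $O(\varepsilon_i^2/M_i)$, so $\psi$ is balanced. By Lemma 8, this contradicts nondegeneracy. ∎

*Proof of Theorem 3(b).* Part (a), Proposition 9 and boundedness give (1). Proposition 7 then gives $|z_\varepsilon-x_0|\le C\varepsilon$.

After shrinking the neck, (6) and Proposition 5 give $|Q_\varepsilon-Q_*|\ge|\nu_\varepsilon|\ge c_0\varepsilon^2/|x-z_\varepsilon|^2$ on it. This is the reverse inequality.

Finally, let $\zeta$ be a limit point of $(z_\varepsilon-x_0)/\varepsilon$, and let $U$ be a corresponding blow-up limit. By Theorem 1 and (1), both $U$ and $U(\cdot-\zeta)$ equal $P(R_0\omega)+O(r^{-2})$. Comparing the terms of order $1/r$ gives $\zeta=0$. ∎

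**Example.** Let $\Omega=B_1$ and $g=\omega$, so that $\mathcal M_g=\{\omega\}$. An admissible Jacobi field along $\omega$ has $q$ constant and $p=\xi/r$. If it vanishes at $r=1$, then $q=p=0$, and $y=0$ by (8). So $\omega$ is nondegenerate. Every minimizer with radial anchoring therefore satisfies $|Q_\varepsilon-\Phi|\le C\varepsilon^2/(\varepsilon+r)^2$.

## 6. Proof of Theorem 3(c)

Let $\mathcal G$ be the set of $g$ for which $\mathcal M_g$ consists of one nondegenerate map. For $g\in\mathcal G$, the uniform form of (1) follows from (F1) and part (b) by contradiction. It remains to show that $\mathcal G$ is open and dense.

We use unique continuation [Ar] in the following form. Suppose $|\Delta u|\le C(|u|+|\nabla u|)$ locally on $\overline\Omega$ minus finitely many interior points. If $u$ vanishes on an open set, or has zero Cauchy data on a component of $\partial\Omega$, then $u\equiv0$.

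### Openness

Let $g_i\to g\in\mathcal G$. By (F1), elements of $\mathcal M_{g_i}$ converge to the unique $n_*\in\mathcal M_g$. By Proposition 9 with $\varepsilon_i=0$ and unique continuation, $\mathcal M_{g_i}$ consists of a single map $n_i$ for large $i$.

Suppose that infinitely many $n_i$ carry a nonzero admissible Jacobi field $\psi_i$ vanishing on $\partial\Omega$. For a small $r_0$, normalize so that $\sup_{\{d\ge r_0/4\}}|\psi_i|=1$. By Proposition 5, $n_i$ has exactly one singular point $z_i$ near each point of $S(n_*)$, and (18) holds around $z_i$ with a constant independent of $i$.

Since $\psi_i=O(1/r)$ for each $i$, the quantity $\Lambda_i=\sup_{r\le r_0}r^2\|\psi_i^\top\|$ is finite, and we may let $\ell\to0$ in Lemma 6. With (18) and interior estimates this gives $\Lambda_i\le Cr_0^\alpha\Lambda_i+C$. Hence $|\psi_i|\le C|x-z_i|^{-2}$ if $r_0$ is small.

A subsequence of $\psi_i$ therefore converges to a nonzero balanced Jacobi field along $n_*$, which vanishes on $\partial\Omega$ and is bounded by $Cd^{-2}$. By Lemma 8 this is impossible. So $\mathcal G$ is open.

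### Density

*Step 1: choice of the data.* Fix $g$. Choose fields $e_k\in C^\infty(\overline\Omega,\mathbb R^3)$ with dense span and $\|e_k\|_{C^k}\le2^{-k}$. For $\zeta\in\ell^2$ put
$$\mathsf R_\zeta(x)=\exp\Big(\sum_k\zeta_ke_k(x)\times\Big)\in SO(3),\qquad m(\zeta)=\min_{n\in\mathcal A_g}E_0(\mathsf R_\zeta n).$$
Then $m(\zeta)$ is the minimal energy for the data $\mathsf R_\zeta g$, and $m$ is continuous on $\ell^2$.

A continuous function on a Hilbert space has a proximal subgradient at a dense set of points [CLSW, Ch. 1, Theorem 3.1]. That is, there are arbitrarily small $\zeta_0$, and corresponding $\varpi\in\ell^2$ and $C$, with
$$m(\zeta_0+\zeta)\ge m(\zeta_0)+\langle\varpi,\zeta\rangle-C\|\zeta\|^2\qquad\text{for small }\zeta. \tag{20}$$
We show that $g'=\mathsf R_{\zeta_0}g$ belongs to $\mathcal G$.

Fix $\zeta\in\ell^2$. As $\sigma\to0$,
$$\mathsf R_{\zeta_0+\sigma\zeta}\mathsf R_{\zeta_0}^{-1}=I+\sigma\,Y_\zeta\times{}+O(\sigma^2)\quad\text{in }C^1(\overline\Omega)$$
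for a smooth vector field $Y_\zeta$. The differential of $\exp$ is invertible near $0$, so the fields $Y_\zeta$ are dense in $C^\infty(\overline\Omega,\mathbb R^3)$. For $n\in\mathcal A_{g'}$ of bounded energy,
$$E_0(\mathsf R_{\zeta_0+\sigma\zeta}\mathsf R_{\zeta_0}^{-1}n)=E_0(n)+\sigma T_\zeta(n)+O(\sigma^2),\qquad T_\zeta(n)=2s^2\int_\Omega\partial_kY_\zeta\cdot(n\times\partial_kn).$$
The left side is at least $m(\zeta_0+\sigma\zeta)$. Using (20) and optimizing in $\sigma$, we obtain
$$|T_\zeta(n)-\langle\varpi,\zeta\rangle|^2\le C_\zeta\big(E_0(n)-m(\zeta_0)\big) \tag{21}$$
whenever $E_0(n)-m(\zeta_0)$ is small enough.

*Step 2: uniqueness.* Let $\partial_\perp$ denote the outer normal derivative. For $n\in\mathcal M_{g'}$, the field $n\times\nabla n$ is divergence free, so
$$T_\zeta(n)=2s^2\int_{\partial\Omega}Y_\zeta\cdot(n\times\partial_\perp n).$$
By (21), all minimizers have the same $n\times\partial_\perp n$ on $\partial\Omega$. After a change of sign, any two of them have the same Cauchy data on a boundary component. By (7) and unique continuation they coincide.

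*Step 3: nondegeneracy.* Let $n$ be the minimizer, and let $\psi$ be an admissible Jacobi field vanishing on $\partial\Omega$. Write
$$\psi=\xi\cdot\nabla n+q\times n+\psi_0,$$
where $\xi,q\in C_c^\infty(\Omega,\mathbb R^3)$ are constant near each singular point and $\psi_0=\mathcal O(r)$ there. For small $\sigma$ define
$$n_\sigma=\Big[\exp(\sigma q\times)\frac{n+\sigma\psi_0}{|n+\sigma\psi_0|}\Big]\circ(\mathrm{id}+\sigma\xi)\ \in\mathcal A_{g'} .$$

We claim that $|\tau(n_\sigma)|\le C\sigma^2$ off the singular points. Outside fixed neighbourhoods of these points, this holds because $\partial_\sigma n_\sigma|_{\sigma=0}=\psi$ is a Jacobi field. Near a singular point, $n_\sigma$ is a translated and rotated copy of $(n+\sigma\psi_0)/|n+\sigma\psi_0|$, and $\psi_0$ is a Jacobi field there. So $|\tau(n_\sigma)|\le C\sigma^2r^{-2}|\psi_0|_2^2\le C\sigma^2$.

Now differentiate the energy of $n_\sigma$ outside balls of radius $r$ that move with the singular points. On their boundaries,
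$$|\nabla n_\sigma|^2=2r^{-2}+O(r^{-1}),\qquad \partial_rn_\sigma=O(1),\qquad \partial_\sigma n_\sigma=O(r^{-1}).$$
Hence the boundary terms $\int_{\partial B_r}(|\nabla n_\sigma|^2\,\xi\cdot\omega-2\partial_rn_\sigma\cdot\partial_\sigma n_\sigma)$ are $O(r)$. Letting $r\to0$ gives
$$\frac d{d\sigma}E_0(n_\sigma)=-2s^2\int_\Omega\tau(n_\sigma)\cdot\partial_\sigma n_\sigma=O(\sigma^2).$$
So $E_0(n_\sigma)-m(\zeta_0)=O(|\sigma|^3)$, and (21) yields $T_\zeta(n_\sigma)-T_\zeta(n)=O(|\sigma|^{3/2})$.

On the other hand, $\operatorname{div}(n_\sigma\times\nabla n_\sigma)=n_\sigma\times\tau(n_\sigma)$, so integration by parts gives
$$T_\zeta(n_\sigma)-T_\zeta(n)=2s^2\sigma\int_{\partial\Omega}Y_\zeta\cdot(n\times\partial_\perp\psi)+O(\sigma^2).$$
The last integral therefore vanishes for every $\zeta$, and so $n\times\partial_\perp\psi=0$ on $\partial\Omega$. Also $n\cdot\partial_\perp\psi=-\psi\cdot\partial_\perp n=0$ there. Thus $\psi$ has zero Cauchy data, and $\psi\equiv0$. Hence $g'\in\mathcal G$, and $\mathcal G$ is dense. ∎
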